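\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,microtype}
\usepackage[unicode,hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbf{F}}

\title{A short proof of the \texorpdfstring{$19/5$}{19/5} lower bound for the
four-dimensional Erd\H{o}s box problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Menezes showed that, when $q\ge2$ is a power of~$2$, the grid $[q^5]^4$
splits into $q$ isomorphic box-free sets of $q^{19}$ points each. We give a
shorter proof, based on the dot and cross products of~$\F_q^3$. One
rectangle lemma, covering degenerate and nondegenerate rectangles together,
replaces the earlier trace calculations and case analysis. The same lemma
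gives the sharp three-dimensional construction in a few lines.
\end{abstract}

\section{Introduction}\label{sec:intro}

Write $[n]=\{1,\ldots,n\}$. In a product of $r$ sets, a \emph{box} is a
subproduct with exactly two elements in every factor, and a subset is
\emph{box-free} if it misses at least one corner of every box. The Erd\H{o}s
box problem asks for the largest size $f_r(n)$ of such a subset of~$[n]^r$.
This is the Zarankiewicz problem for the $r$-uniform hypergraph
$K^{(r)}_{2,\ldots,2}$.

The upper bound $f_r(n)=O(n^{r-1/2^{r-1}})$ is due to
Erd\H{o}s~\cite{Erd64}, and Menezes~\cite{Men26a} showed that it is sharp
for $r=3$. In dimension four, the constructions of Gunderson, R\"odl, and
Sidorenko~\cite{GRS99}, of Conlon, Pohoata, and Zakharov~\cite{CPZ21}, and
of Gordeev~\cite{Gor24} all reach the exponent~$15/4$.
Menezes~\cite{Men26b} raised it to~$19/5$ with the following theorem, which
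we reprove.

\begin{theorem}[Menezes]\label{thm:main}
Let $q\ge2$ be a power of~$2$. Then $[q^5]^4$ is the disjoint union of $q$
isomorphic box-free sets, each of size~$q^{19}$.
\end{theorem}

We take from~\cite{Men26b} the coloring, rewritten over $\F_q^3$ with the
dot product in place of the trace form, and the idea that a monochromatic
box produces two orthogonal subspaces of a four-dimensional space. What is
new is the shorter verification. The proof in~\cite{Men26b} establishes
trace identities in~$\F_{q^3}$, uses them to classify certain quadruples of
points, and then bounds the dimension of each subspace in three cases,
according to which coordinates of the box vary. Here the classical
condition for two lines to be coplanar leads directly to one statement,
Lemma~\ref{lem:rectangle}: each subspace is a hyperplane or contains a fixed
vector~$e$. Orthogonality then forces one of the subspaces to be the line
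spanned by~$e$, and a single sum excludes this. The extension field is used
only to supply a cubic form with no nontrivial zero.

\section{A rectangle lemma}\label{sec:lemma}

Throughout, $q\ge2$ is a power of~$2$ and $k=\F_q$, so signs can be ignored.
We use the standard dot products on $k^3$ and~$k^4$, and the cross product
on~$k^3$. Recall that $a\times b=0$ exactly when $a,b$ are linearly
dependent, and that $a\cdot(b\times c)=\det(a,b,c)$. We need Pl\"ucker's
condition for the lines $ab$ and $cd$ to be coplanar, in the form
\begin{equation}\label{eq:plucker}
  (a+b+c+d)\cdot(a\times b+c\times d)=\det(a+b,\,a+c,\,a+d).
\end{equation}
Both sides expand to the sum of the determinants of the four triples taken
from $a,b,c,d$.

The map in the next lemma is a coordinate form of the map
$x\mapsto x^{q^2+q}$ used in~\cite{Men26b}. Property~\eqref{eq:nonzero} is
the one behind Kantor's Desarguesian ovoid~\cite{Kan82}; coordinates for
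that ovoid are also given in~\cite[Section~3.1]{BDGT25}.

\begin{lemma}\label{lem:Q}
There is a permutation $Q$ of~$k^3$ such that
\begin{align}
  Q(a)+Q(b)&=Q(a+b)+a\times b &&\text{for all $a,b$},\label{eq:cross}\\
  (a+b)\cdot\bigl(Q(a)+Q(b)\bigr)&\ne0 &&\text{for all $a\ne b$}.
  \label{eq:nonzero}
\end{align}
\end{lemma}

\begin{proof}
Let $\theta$ run over the three roots of an irreducible cubic over~$k$. The
form $\prod_\theta(a_1+\theta a_2+\theta^2a_3)$ has coefficients in~$k$ and
no zero in $k^3\setminus\{0\}$. Its coefficient of $a_1a_2a_3$ is the
permanent of a Vandermonde matrix, which in characteristic~$2$ equals the
determinant and so is nonzero. Divide by this coefficient and write the
result as $N(a)=a_1a_2a_3+\sum_{i,j}m_{ij}a_ia_j^2$. With $M=(m_{ij})$, put
\[
  Q(a)=(a_2a_3,\,a_3a_1,\,a_1a_2)+M(a_1^2,\,a_2^2,\,a_3^2).
\]
Squaring is additive, so \eqref{eq:cross} holds. Also $a\cdot Q(a)=N(a)$,
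since $3=1$ in~$k$. By \eqref{eq:cross}, the left side of
\eqref{eq:nonzero} is therefore $N(a+b)\ne0$. In particular $Q$ is
injective, hence a permutation.
\end{proof}

Regard $k^4$ as $k^3\times k$, and let $e=(0,1)$. For $x=(u,w)$ and
$y=(v,z)$ in~$k^4$, set
\[
  \Phi(x,y)=(a,\;a\cdot u+w+z)\in k^4,
  \qquad\text{where } Q(a)=u+v.
\]
The \emph{difference space} of a rectangle $\{x,x'\}\times\{y,y'\}$ is the
subspace of~$k^4$ spanned by the differences between the values of~$\Phi$ at
its four corners. The first half of the following proof is a determinant
version of the skew-lines argument in~\cite[Section~2]{Men26a}.

\begin{lemma}\label{lem:rectangle}
If $x\ne x'$ and $y\ne y'$, then the difference space $L$ of
$\{x,x'\}\times\{y,y'\}$ contains~$e$ or has dimension~$3$.
\end{lemma}

\begin{proof}
Suppose that $e\notin L$ and $\dim L\le2$. Write $x'=(u',w')$ and
$y'=(v',z')$, and let $a,b,c,d$ be the $k^3$-parts of $\Phi(x,y)$,
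$\Phi(x',y)$, $\Phi(x,y')$, $\Phi(x',y')$. These points are coplanar, and
$Q(a)+Q(b)=u+u'=Q(c)+Q(d)$. By~\eqref{eq:cross},
\begin{equation}\label{eq:moments}
  Q(a+b)+Q(c+d)=a\times b+c\times d.
\end{equation}
The right side is orthogonal to $a+b+c+d$ by~\eqref{eq:plucker}, so
\eqref{eq:nonzero} forces $a+b=c+d$. Now \eqref{eq:moments} reads
$(a+c)\times(a+b)=0$.

The sum of the four values of~$\Phi$ lies in~$L$ and equals
\[
  \bigl(0,\;(a+c)\cdot(u+u')\bigr)
  =\bigl(0,\;(a+c)\cdot(Q(a)+Q(b))\bigr).
\]
It vanishes because $e\notin L$. As $a+c$ and $a+b$ are linearly dependent,
\eqref{eq:nonzero} shows that $a=b$ or $a=c$, that is, $u=u'$ or $v=v'$.
But then $L$ contains $(w+w')e\ne0$ or $(z+z')e\ne0$, respectively, a
contradiction.
\end{proof}

\section{The construction}\label{sec:construction}

Identify $[q^5]$ with $k^4\times k$. A point of the grid is then a quadruple
of vertices $(x_p,\omega_p)$, where $x_p=(u_p,w_p)\in k^3\times k$ and
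$1\le p\le4$. Give it the color
\begin{equation}\label{eq:coloring}
  \chi=\Phi(x_1,x_2)\cdot\Phi(x_3,x_4)+w_1w_2+w_3w_4
       +\omega_1+\omega_2+\omega_3+\omega_4\in k.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Adding a constant to~$\omega_4$ adds it to~$\chi$. Hence the $q$ color
classes are isomorphic, and each has $q^{19}$ points.

Suppose that $\chi$ is constant on a box whose vertices in part~$p$ are
$(x_p,\omega_p)$ and $(x_p',\omega_p')$. The color and the other coordinates
determine~$\omega_p$, so $x_p\ne x_p'$ for every~$p$. Let $L_{12}$ and
$L_{34}$ be the difference spaces of $\{x_1,x_1'\}\times\{x_2,x_2'\}$ and
$\{x_3,x_3'\}\times\{x_4,x_4'\}$. Take a difference of
\eqref{eq:coloring} between two choices of the first two vertices, and then
between two choices of the last two. Only the dot product survives, so
$L_{12}\perp L_{34}$.

Since $e\cdot e=1$, the two spaces do not both contain~$e$; by symmetry,
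say $e\notin L_{34}$. Lemma~\ref{lem:rectangle} gives $\dim L_{34}=3$, so
$\dim L_{12}\le1$, and the lemma then gives $L_{12}=ke$. Thus the $k^3$-part
of~$\Phi$ is constant on the first rectangle. It follows that $u_1=u_1'$ and
$u_2=u_2'$, so the four values of~$\Phi$ there add up to zero. Summing
\eqref{eq:coloring} over the four choices of the first two vertices, with
the last two fixed, leaves
\[
  0=(w_1+w_1')(w_2+w_2').
\]
Hence $x_1=x_1'$ or $x_2=x_2'$, a contradiction.
\end{proof}

\section{Consequences}\label{sec:consequences}

The bound $f_4(n)\ge2^{-19/20}n^{19/5}$ for all~$n$ and the grid-coloring
bounds in~\cite[Section~4]{Men26b} depend only on the statement of
Theorem~\ref{thm:main}, so they follow as before.
Lemma~\ref{lem:rectangle} also yields the main theorem of~\cite{Men26a}.

\begin{corollary}[Menezes]\label{cor:three}
If $q\ge2$ is a power of~$2$, then $f_3(q^4)\ge q^{11}$.
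\end{corollary}

\begin{proof}
Take the $q^{11}$ triples $(x,y,(s,\omega))$, with $x,y\in k^4$ and
$(s,\omega)\in k^3\times k$, that satisfy $\Phi(x,y)\cdot(s,1)=\omega$. A
box among them has third vertices $(s,\omega)$ and $(s',\omega')$ with
$s\ne s'$. The difference space of its first two factors is orthogonal to
both $(s,1)$ and $(s',1)$. It therefore omits~$e$ and has dimension at
most~$2$, contrary to Lemma~\ref{lem:rectangle}.
\end{proof}

Our argument does not improve the exponent in dimension four, where the gap
between $19/5$ and Erd\H{o}s's upper exponent $31/8$ remains.

\end{document}
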